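# A Peierls argument for minimizing curves in a Brownian potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otto, Palmieri and Wagner proved that a curve minimizing the Dirichlet energy in a Brownian potential carries bounded energy per unit length at every dyadic scale. We give a short, self-contained proof by Gaussian concentration and a union bound. It needs no a priori height bound, no comparison principle, no estimates on subsystems and no induction over scales. It also gives better stochastic integrability and a weak-$L^3$ endpoint estimate. As a supplement, we give a short proof of their homogenization theorem, based on an exact subadditivity inequality.

## 1. Introduction

### The model

Let $L=2^N$ with $N\ge1$. A *configuration* is a function $h:\{0,\dots,L\}\to\mathbb R$ with $h(0)=h(L)=0$, extended to $[0,L]$ by linear interpolation. Let $W(x,\cdot)$, $1\le x<L$, be independent two-sided Brownian motions with $W(x,0)=0$. Put
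$$
D_p(h)=2^{-p/2}\int_0^L|h'|^p,\qquad D=D_2,\qquad W(h)=\sum_{x=1}^{L-1}W(x,h(x)),\qquad E=D-W .
$$
Almost surely $W(x,y)=o(|y|)$ as $|y|\to\infty$, so $E$ is continuous and coercive. Let $h_*$ be any measurable choice of minimizer. The minimizer is known to be almost surely unique, but we do not use this.

A *scale* is an element of $\{1,2,4,\dots,L/2\}$, and $l,\rho,r$ always denote scales. Let $h_{\ge l}$ be the linear interpolation of the values of $h$ on $l\mathbb Z$. Set $h_{\ge L}=0$ and $h_l=h_{\ge l}-h_{\ge 2l}$.

The letters $c,C$ denote positive universal constants. For $1\le q\le3$ we use the Orlicz norms
$$
\|X\|_{\psi_q}=\inf\{\nu>0:\ \mathbb E\exp(|X/\nu|^q)\le e\}.
$$
They increase with $q$ and satisfy $\||X|^p\|_{\psi_q}=\|X\|_{\psi_{pq}}^p$. Up to the values of the constants, $\|X\|_{\psi_q}\le C$ is equivalent to the tail bound $\mathbb P(|X|\ge t)\le Ce^{-ct^q}$.

### Previous results

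The model is a geometric linearization of the problems studied by Leighton and Shor [11] and by Ding and Wirth [7]. The main theorem of Otto, Palmieri and Wagner [13, Theorem 1] states that, for $2\le p<3$ and every scale $l$,
$$
\Big\|\frac{D_p(h_{*,l})}{L}\Big\|_{\psi_1}\le C_p,\qquad
\Big\|\frac{D_p(h_{*,\ge l})}{L}\Big\|_{\psi_1}\le C_p\ln^{p/2}\frac Ll . \tag{1}
$$
Their proof has six stages:

1. a height bound for $h_*$, adapted from Dembin, Elboim, Hadas and Peled [5];
2. uniqueness and a comparison principle, which make that bound locally uniform in the boundary values;
3. a large deviation estimate for independent subsystems;
4. a count of coarse profiles;
5. a nonlinear recursion over scales in Orlicz norms;
6. a Littlewood–Paley inequality.

Dembin, Elboim and Peled [6] proved sharp bounds on the height and on the fluctuations of the minimal energy in a more general setting. Otto and Palmieri [12] studied a variant with continuum white noise, for which they determined the minimal energy per unit length up to $O(1)$. They avoid the comparison principle. Their scale-by-scale estimates still use height bounds on subsystems that are locally uniform in the boundary values. Applications to isoperimetry and optimal matching appear in [3, 4].

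### What is new

The main contribution is a direct proof of (1). Of the six stages above, only a counting step remains. The proof gives the following statement, which contains (1) because $3/p>1$.

**Theorem 1.** *For $2\le p<3$ and every scale $l$,*
$$
\Big\|\frac{D_p(h_{*,l})}{L}\Big\|_{\psi_{3/p}}\le \frac{C}{3-p},\qquad
\Big\|\frac{D_p(h_{*,\ge l})}{L}\Big\|_{\psi_{3/p}}\le \frac{C}{3-p}\,\ln^{p/2}\frac Ll .
$$

We deduce it from a new endpoint estimate, Theorem 2 below. That estimate says that the normalized weak-$L^3$ norm of $h_{*,l}'$ exceeds $t\ge C$ with probability at most $\exp(-ct^3L/l)$.

The complete proof is in Sections 2 and 3. Its only non-elementary input is Gaussian concentration. Section 4 is a supplement that reproves the other theorem of [13].

The idea is as follows. Suppose that $h_l$ has slopes of size $t$. Subtracting a fixed function with the same sign pattern lowers $D$ by about $t^2L$ and moves the curve across an area of about $tlL$. The potential compensates for this with probability about
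$$\exp\big(-c(t^2L)^2/(tlL)\big)=\exp(-ct^3L/l).$$
The same bound holds for a whole *set* of curves of $\ell^1$-diameter $O(tlL)$, however complicated that set is (Lemma 3). If the scale $l$ dominates the other scales, then $e^{CL/l}$ such sets suffice (Lemma 4). Finally, some scale always dominates.

Several ingredients have precedents. Combining shifts of the potential with concentration is the method of [5, 6]. Balancing concentration against entropy is the random-field Peierls argument of [9, 8]. Rounded coarse profiles are counted in [11, 13]. Our choice of a dominant scale resembles Tao's frequency envelopes [14].

## 2. Preliminaries

### Tent functions

At scale $l$ there are $n_l=L/(2l)$ *blocks* $I_{l,j}=[2l(j-1),2lj]$. Each block carries a *tent* $\phi_{l,j}(x)=(l-|x-(2j-1)l|)_+$. The derivatives of the tents are the Haar functions, which are orthogonal. Hence, for suitable coefficients $z_{l,j}=z_{l,j}(h)$,
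$$
h=\sum_l h_l,\qquad h_l=\sum_{j=1}^{n_l}z_{l,j}\,\phi_{l,j},\qquad D(h)=\sum_{l,j}l\,z_{l,j}^2,\qquad \sum_x\phi_{l,j}(x)=l^2. \tag{2}
$$

Let $a_l(h)$ be the smallest number such that, for every nonempty $J\subset\{1,\dots,n_l\}$,
$$
\sum_{j\in J}|z_{l,j}|\le\theta^{2/3}\,n_l\,a_l(h),\qquad\text{where }\theta=|J|/n_l. \tag{3}
$$
Since $|h_l'|=|z_{l,j}|$ on $I_{l,j}$, this is a normalized weak-$L^3$ norm of $h_l'$.

**Theorem 2.** *For every scale $l$ and every $t\ge13$,*
$$\mathbb P\big(a_l(h_*)\ge t\big)\le\exp(-t^3n_l/136).$$

### Gaussian concentration

If $F$ is a $\sqrt v$-Lipschitz function of a standard Gaussian vector, then $\mathbb Ee^{\lambda(F-\mathbb EF)}\le e^{\lambda^2v/2}$ for all real $\lambda$ [1, Theorem 5.5]. We use the following consequence.

Let $(X_{i,j})$ be a countable jointly Gaussian family, not necessarily centered. Suppose that all variances are at most $v$ and that $\mathbb E\sup|X_{i,j}|<\infty$. Then $F=\inf_i\sup_jX_{i,j}$ satisfies
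$$
\mathbb P\big(\pm(F-\mathbb EF)\ge\delta\big)\le e^{-\delta^2/(2v)}\qquad(\delta>0). \tag{4}
$$

Indeed, the members of a finite family are affine $\sqrt v$-Lipschitz functions of one standard Gaussian vector, and maxima and minima preserve the Lipschitz constant. For a countable family, exhaust first the range of $j$ and then that of $i$. The exponential moment bound passes to the limit by dominated convergence and Fatou's lemma. By continuity of $W$, we may also apply (4) to families indexed by bounded sets of configurations.

## 3. Proof of the main theorem

### Step 1. The Peierls estimate

**Lemma 3.** *Let $\mathcal C$ be a nonempty bounded Borel set of configurations. Let $s$ be a configuration vanishing at all sites outside $S\subset\{1,\dots,L-1\}$, and let $\delta,v>0$. Suppose that for all $g,h\in\mathcal C$,*
$$
D(h)-D(h-s)\ge\delta,\qquad \sum_{x\in S}|g(x)-h(x)+s(x)|\le v .
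$$
*Then $\mathbb P(h_*\in\mathcal C)\le e^{-\delta^2/(2v)}$.*

*Proof.* Consider
$$
F=\inf_{h\in\mathcal C}\big[D(h)-W(h-s)\big]-\inf_{g\in\mathcal C}\big[D(g)-W(g)\big].
$$
For $h\in\mathcal C$ we have $D(h)-W(h-s)\ge\delta+E(h-s)\ge\delta+E(h_*)$. If $h_*\in\mathcal C$, the second infimum equals $E(h_*)$. So $h_*\in\mathcal C$ implies $F\ge\delta$.

Condition on the Brownian motions $W(x,\cdot)$ with $x\notin S$. By stationarity of increments,
$$\widetilde W(x,y)=W(x,y-s(x))-W(x,-s(x))$$
has the same conditional law as $W$. Moreover $W(h-s)=\widetilde W(h)+W(-s)$, and $W(-s)$ has conditional mean zero. The two infima are integrable because $\mathcal C$ is bounded. They therefore have the same conditional mean, so $F$ has conditional mean zero.

Finally,
$$F=\inf_{h\in\mathcal C}\,\sup_{g\in\mathcal C}\big[D(h)-D(g)+W(g)-W(h-s)\big].$$
The brackets are conditionally jointly Gaussian, with variances $\sum_{x\in S}|g(x)-h(x)+s(x)|\le v$. Apply (4) conditionally and take expectations. ∎

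Each infimum contains a large contribution from the small scales. We never have to estimate it, because it cancels exactly in the mean.

### Step 2. A dominant scale

Put $w(\rho,l)=\max\{\rho/l,\,l/\rho\}^{1/2}$ and
$$
\mathcal B(l,t)=\big\{h:\ a_l(h)\ge t\ \text{ and }\ a_\rho(h)\le2t\,w(\rho,l)\text{ for all scales }\rho\big\}.
$$
This is a bounded set. We will repeatedly use $\sum_{m\ge1}2^{-m/2}<5/2$.

**Lemma 4.** *For $t\ge13$ we have $\mathbb P(h_*\in\mathcal B(l,t))\le\exp(-t^3n_l/68)$.*

*Proof.* Write $n=n_l$ and let $h\in\mathcal B(l,t)$. Since $a_l(h)\ge t$, there is a sign pattern $\sigma\in\{-1,0,1\}^n$, with support $J$ of size $\theta n>0$, such that
$$
\sum_j\sigma_jz_{l,j}(h)\ge t\,\theta^{2/3}n. \tag{5}
$$
We also record the rounded heights
$$
k_i=\big\lfloor h(2li)/(tl)\big\rfloor,\qquad 0\le i\le n. \tag{6}
$$
Let $\mathcal C(\sigma,k)$ be the set of all $h\in\mathcal B(l,t)$ that satisfy (5) and (6). These deterministic classes cover $\mathcal B(l,t)$.

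*There are at most $e^{32n}$ nonempty classes.* Tents of scale $\rho\le l$ vanish on the grid $2l\mathbb Z$. A tent of scale $\rho>l$ has its three corners on this grid, with slope jumps $1,-2,1$. Its second differences along the grid therefore have $\ell^1$-norm at most $8l$. By (3) with $\theta=1$, the second differences of $h\in\mathcal B(l,t)$ along the grid have $\ell^1$-norm at most
$$
8l\sum_{\rho>l}n_\rho\,a_\rho(h)\le16\,tln\sum_{\rho>l}(l/\rho)^{1/2}\le40\,tln .
$$
After division by $tl$, rounding changes each second difference by at most $2$. Hence the integers $d_i=k_{i+1}-2k_i+k_{i-1}$, $0<i<n$, satisfy $\sum_i|d_i|\le42n$. They determine $k$, because $k_0=k_n=0$. The number of such vectors $d$ is at most
$$2^{42n}\sum_{d\in\mathbb Z^{n-1}}2^{-\sum_i|d_i|}=2^{42n}\,3^{n-1}.$$
There are at most $3^n$ choices of $\sigma$, and $9\cdot2^{42}<e^{32}$.

*Each class contains $h_*$ with probability at most $e^{-t^3n/34}$.* Fix a nonempty class $\mathcal C=\mathcal C(\sigma,k)$. Let $S$ be the set of sites interior to the blocks $I_{l,j}$ with $j\in J$, and put
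$$
s=t\theta^{-1/3}\sum_j\sigma_j\phi_{l,j}.
$$
By (2) and (5), every $h\in\mathcal C$ satisfies
$$
D(h)-D(h-s)=l\Big(2t\theta^{-1/3}\sum_j\sigma_jz_{l,j}(h)-t^2\theta^{1/3}n\Big)\ge t^2\theta^{1/3}\,l\,n=:\delta .
$$
Set $V=t\theta^{2/3}l^2n$. For $g,h\in\mathcal C$ we estimate three contributions to $\sum_S|g-h+s|$.

- **The shift.** By (2), $\sum_S|s|=V$.

- **Coarse scales.** By (6), $|g_{\ge2l}-h_{\ge2l}|\le tl$ everywhere. Since $|S|\le2l\theta n$ and $\theta\le1$, we get $\sum_S|g_{\ge2l}-h_{\ge2l}|\le2V$.

- **Fine scales.** For $\rho\le l$, the chosen blocks contain a fraction $\theta$ of the blocks of scale $\rho$. By (2) and (3),
$$\sum_S|h_\rho|\le\rho^2\theta^{2/3}n_\rho\,a_\rho(h)\le2V(\rho/l)^{1/2}.$$
The sum over $\rho\le l$ is at most $7V$. The same holds for $g$.

Thus Lemma 3 applies with $v=17V$. The factor $\theta$ cancels in the exponent:
$$
\frac{\delta^2}{2v}=\frac{t^4\theta^{2/3}l^2n^2}{34\,t\,\theta^{2/3}l^2n}=\frac{t^3n}{34}.
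$$

The union bound gives $\mathbb P(h_*\in\mathcal B(l,t))\le\exp(32n-t^3n/34)$. This proves the lemma, since $32\le t^3/68$ for $t\ge13$. ∎

### Step 3. Some scale dominates

*Proof of Theorem 2.* Suppose that $a_l(h)\ge t$. Choose a scale $r$ that maximizes $a_r(h)/w(r,l)$. The maximum is at least $t$, so it lies in $[2^mt,2^{m+1}t)$ for some integer $m\ge0$. Since $w(\rho,l)\le w(\rho,r)\,w(r,l)$, it follows that
$$h\in\mathcal B\big(r,\ 2^mt\,w(r,l)\big).$$
Put $\lambda=t^3n_l/68\ge32$. Lemma 4 and the inequality $w(r,l)^2n_r\ge n_l$ give
$$
\mathbb P\big(a_l(h_*)\ge t\big)\le\sum_{m\ge0}\sum_r\exp\big(-\lambda\,8^m w(r,l)\big).
$$
For $x\ge1$ we have $e^{-\lambda x}\le e^{-\lambda/2}e^{-16x}\le e^{-\lambda/2}/(16x)$. Also $\sum_m8^{-m}=8/7$ and $\sum_r1/w(r,l)<6$. The double sum is therefore at most $e^{-\lambda/2}$. ∎

### Step 4. From weak $L^3$ to $L^p$

*Proof of Theorem 1.* Theorem 2 gives
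$$\|a_l(h_*)\|_{\psi_3}\le C\qquad\text{for all }l. \tag{7}$$
Write $R(h)=(D_p(h)/L)^{1/p}$. By (3), the $m$-th largest of the numbers $|z_{l,j}|$ is at most $(n_l/m)^{1/3}a_l(h)$. Hence
$$
R(h_l)^p\le\frac1{n_l}\sum_j|z_{l,j}|^p\le a_l(h)^p\int_0^1x^{-p/3}\,dx=\frac3{3-p}\,a_l(h)^p .
$$
So $\|R(h_{*,l})\|_{\psi_3}\le C(3-p)^{-1/p}$, which is the first claim.

For the second claim we use the two-point inequality familiar from hypercontractivity. Since $p\le4$,
$$
\Big(\frac{|b+z|^p+|b-z|^p}{2}\Big)^{2/p}\le(b^4+6b^2z^2+z^4)^{1/2}\le b^2+3z^2 .
$$
On a block $I_{l,j}$, the slope $h_{\ge2l}'$ is a constant $b$, and $h_{\ge l}'$ equals $b\pm z_{l,j}$ on the two halves. Therefore
$$\int|h_{\ge l}'|^p\le\int\big(|h_{\ge2l}'|^2+3|h_l'|^2\big)^{p/2}.$$
The triangle inequality in $L^{p/2}$ gives $R(h_{\ge l})^2\le R(h_{\ge2l})^2+3R(h_l)^2$. Summing over scales, we get $R(h_{\ge l})^2\le3\sum_{\rho\ge l}R(h_\rho)^2$. Taking $\psi_{3/2}$-norms yields
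$$
\|R(h_{*,\ge l})\|_{\psi_3}^2\le3\sum_{\rho\ge l}\|R(h_{*,\rho})\|_{\psi_3}^2\le C(3-p)^{-2/p}\log_2\frac Ll .
$$
Raising this to the power $p/2$ gives the second claim. ∎

This completes the proof of the main theorem.

## 4. Supplement: the homogenization theorem

Put
$$A=-\frac{E(h_*)}L,\qquad \mu_L=\mathbb EA,\qquad M=\sup_{D(h)\le L}\frac{W(h)}L .$$

**Theorem 5.** *We have $\mu_L\le\mu_{L/l}+\mu_l$ for every scale $l\ge2$. The constant $\alpha=\inf_L\mu_L/\ln L$ lies in $(0,\infty)$. As $L=2^N\to\infty$,*
$$
\frac{E(h_*)}{L\ln L}\to-\alpha,\qquad\frac{D(h_*)}{L\ln L}\to\frac\alpha3,\qquad\frac M{\ln^{3/4}L}\to4\Big(\frac\alpha3\Big)^{3/4}.
$$
*The limits hold almost surely, and in $\psi_{3/2}$, $\psi_{3/2}$ and $\psi_2$ respectively.*

The three limits are [13, Theorem 2], where the second is proved in $\psi_q$ for $q<3/2$. The exact subadditivity appears to be new: the additivity estimates of [12, 13] carry error terms. We do not reprove the $O(1)$ error bound of [12].

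We use one more classical tool, the Sudakov–Fernique inequality with equal means [15]; see also [2]. It states that if two finite Gaussian families satisfy
$$\mathbb EX_i=\mathbb EY_i\quad\text{and}\quad\operatorname{Var}(X_i-X_j)\le\operatorname{Var}(Y_i-Y_j)\quad\text{for all }i,j,$$
then $\mathbb E\max X_i\le\mathbb E\max Y_i$. By monotone convergence it extends to continuous processes on configuration space. Note that $\operatorname{Var}(W(h)-W(g))=\sum_x|h(x)-g(x)|$.

*Proof.* **(a) Subadditivity.** Given $h$, put $f=h-h_{\ge l}$ and $\hat h(i)=h(li)/l$. Then $\hat h$ is a configuration of length $L/l$, and $h_{\ge l}(x)=\sum_i\hat h(i)(l-|x-li|)_+$. Hence
$$
D(h)=lD(\hat h)+D(f),\qquad\sum_x|h(x)|\le l^2\sum_i|\hat h(i)|+\sum_x|f(x)|. \tag{8}
$$
Let $\widehat W$ be an independent potential of length $L/l$, and set
$$Y(h)=l\,(\widehat W-D)(\hat h)+(W-D)(f).$$
By the identity in (8), $Y$ has the same mean as $W-D$. By the inequality in (8), applied to differences, its increments have at least the same variance. So $L\mu_L\le\mathbb E\sup Y$.

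In $\sup Y$, the function $\hat h$ and the $L/l$ pieces of $f$ are optimized separately. Thus $\mathbb E\sup Y=L\mu_{L/l}+L\mu_l$, which proves subadditivity. Since $\mu_2=\frac12\mathbb E\sup_y(W(1,y)-y^2)$ is finite, Fekete's lemma gives $\mu_L/\ln L\to\alpha\in[0,\infty)$.

**(b) Positivity of $\alpha$.** Consider the configurations with $z_{l,j}\in\{0,1\}$ when $l$ is a power of $4$, and $z_{l,j}=0$ otherwise. Take two of them, $g$ and $h$. Let $I_{l,j}$ be maximal among the blocks whose coefficients differ. Its tent has mass $l^2$. The smaller admissible tents inside it have total mass at most $l^2\sum_{m\ge1}4^{-m}=l^2/3$.

On this block, $\sum|h-g|$ is thus at least $\frac23l^2$, while the tents whose coefficients differ have total mass at most $\frac43l^2$. Summing over the maximal blocks gives
$$\sum_x|h(x)-g(x)|\ge\frac12\sum_{l,j}l^2\big(z_{l,j}(h)-z_{l,j}(g)\big)^2.$$
On these configurations, compare $W-D$ with $\sum_{l,j}l\,(G_{l,j}/\sqrt2-1)\,z_{l,j}$, where the $G_{l,j}$ are independent copies of a standard Gaussian $G$. At least $N/2$ scales are powers of $4$, so Sudakov–Fernique gives
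$$\mu_L\ge\frac N4\,\mathbb E(G/\sqrt2-1)_+ .$$
Hence $\alpha>0$.

**(c) Concentration of $A$.** By (2) and (3), $\sum_x|h(x)|\le\frac L2\sum_ll\,a_l(h)$. So (7) gives $\big\|L^{-2}\sum_x|h_*(x)|\big\|_{\psi_3}\le C$.

Let $A_t$ be the maximum of $(W-D)/L$ over $\{h:\sum_x|h(x)|\le tL^2\}$. Then $\mathbb P(A\ne A_t)\le Ce^{-ct^3}$, and (4) gives $\mathbb P(|A_t-\mathbb EA_t|\ge t^2)\le2e^{-t^3/2}$. For an independent copy $A'$ of $A$, it follows that $\mathbb P(|A-A'|\ge2t^2)\le Ce^{-ct^3}$ for all $t>0$. By Jensen's inequality,
$$
\|A-\mu_L\|_{\psi_{3/2}}\le\|A-A'\|_{\psi_{3/2}}\le C. \tag{9}
$$

**(d) The Dirichlet energy.** We use the convexity argument of Griffiths [10]. By Brownian scaling, $A(\kappa)=\max(W-\kappa D)/L$ has the law of $\kappa^{-1/3}A$. Testing with $h_*$ gives, for $0<\varepsilon\le\frac12$,
$$
\frac{A-A(1+\varepsilon)}\varepsilon\le\frac{D(h_*)}L\le\frac{A(1-\varepsilon)-A}\varepsilon .
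$$
Both bounds have mean $\mu_L/3+O(\varepsilon N)$. By (9), both differ from their means by $O(1/\varepsilon)$ in $\psi_{3/2}$. The choice $\varepsilon=1/(2\sqrt N)$ yields
$$
\Big\|\frac{D(h_*)}L-\frac{\mu_L}3\Big\|_{\psi_{3/2}}\le C\sqrt N. \tag{10}
$$

**(e) The constrained supremum.** If $D(h)\le L$, then $\max|h|\le\frac12\int|h'|\le L$, so $\operatorname{Var}(W(h)/L)\le1$. By (4),
$$\|M-\mathbb EM\|_{\psi_2}\le C. \tag{11}$$
We have $M\le\kappa+A(\kappa)$ for every $\kappa>0$. Taking $\kappa=(\mu_L/3)^{3/4}$ gives $\mathbb EM\le4(\mu_L/3)^{3/4}$.

Conversely, fix $\eta\in(0,1)$ and put $b=(1+\eta)\mu_L/3$. By (b), (9) and (10), with probability tending to one,
$$D(h_*)\le bL\qquad\text{and}\qquad \frac{W(h_*)}L=A+\frac{D(h_*)}L\ge(1-\eta)\frac43\mu_L .$$
The variable $\sup_{D(h)\le bL}W(h)/L$ is nonnegative and has the law of $b^{1/4}M$. Hence $b^{1/4}\,\mathbb EM\ge(1-\eta-o(1))\frac43\mu_L$. Since $\eta$ is arbitrary,
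$$\mathbb EM=(4+o(1))(\mu_L/3)^{3/4}.$$

**(f) Conclusion.** By (9)–(11), each of the three quantities in the theorem is the sum of a deterministic sequence with the stated limit and an error of size $O(N^{-1/2})$ in the stated norm. This proves convergence in norm. Each error exceeds a fixed $\eta>0$ with probability at most $Ce^{-c\eta\sqrt N}$. These probabilities are summable in $N$, so the Borel–Cantelli lemma gives almost sure convergence. ∎
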